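\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large The $2$-rank of the Monster and a characterization of the vertex operator algebra $(V_{\sqrt2E_8}^+)^{\otimes3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $2$-rank of the Monster is $15$ and that the $2$-rank of the Baby Monster is $14$.
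The elementary abelian subgroups of order $2^{15}$ of the Monster form a single conjugacy class.
Their fixed point subalgebras in the moonshine vertex operator algebra are precisely the full subalgebras isomorphic to $(V_{\sqrt2E_8}^+)^{\otimes3}$.
We also characterize this tensor product intrinsically.
Among the vertex operator algebras of central charge $24$ with trivial weight one space whose irreducible modules form a quadratic space of plus type over $\F_2$, it is the unique one with the largest number of irreducible modules.
\end{abstract}

\section*{Introduction}

The Monster $\M$ is the automorphism group of the moonshine vertex operator algebra (VOA) $V^\natural$ of \cite{FLM}.
A grading of $V^\natural$ by a vector space over $\F_2$ is therefore the same thing as an elementary abelian $2$-subgroup of $\M$.
The original construction of $V^\natural$ comes with a grading by $\F_2$, and finer gradings exhibit the large $2$-local subgroups of $\M$ (\cite{Sh2}).
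Miyamoto \cite{Mi} built $V^\natural$ as an extension of $(V_{\sqrt2E_8}^+)^{\otimes3}$.
Shimakura \cite{Sh3} described this extension by a $15$-dimensional totally singular subspace of a quadratic space, and proved that all full subVOAs of this isomorphism type are conjugate.

How fine can such a grading be?
This asks for the $2$-rank of $\M$, the largest rank of an elementary abelian $2$-subgroup.
The $p$-ranks of the sporadic groups are tabulated in \cite[Section 5.6]{GLS}, but for the $2$-ranks of $\M$ and of the Baby Monster $\BM$ only bounds are given there.
We do not know of a later determination.

\medskip

The purpose of this article is to show that the grading in \cite{Sh3} is as fine as possible, and that it is the only one with this property.
We prove the following.
\begin{enumerate}[(A)]
\item The $2$-rank of $\M$ is $15$.
All elementary abelian subgroups of order $2^{15}$ are conjugate, and their fixed point subVOAs are isomorphic to $(V_{\sqrt2E_8}^+)^{\otimes3}$ (Theorem \ref{TM}).
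\item The $2$-rank of $\BM$ is $14$ (Theorem \ref{TB}).
\item Let $U$ be a VOA of central charge $24$ with $U_1=0$ whose irreducible modules form a quadratic space of plus type over $\F_2$, in the sense of Section 1.3.
Then $U$ has at most $2^{30}$ irreducible modules, and equality holds only if $U\cong(V_{\sqrt2E_8}^+)^{\otimes3}$ (Theorem \ref{TV}).
\end{enumerate}
By Quillen's theorem, (A) and (B) give the Krull dimensions of the mod $2$ cohomology rings of $\M$ and $\BM$.
In (C), no embedding of $U$ into $V^\natural$ is assumed.

\medskip

The proofs go as follows.
Section 2 deals with the Leech lattice $\Lambda$ alone.
We consider an elementary abelian $2$-group $B$ of isometries containing $-1$, together with a totally singular subspace $T$ of $\Lambda/2\Lambda$ on which $B$ acts trivially.
We prove that
$$\rk B+\dim T\le15,$$
and analyze the case of equality (Theorem \ref{TL}).
The inequality persists if $B$ acts trivially on $T$ only modulo a minimal vector.

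In Section 3, we attach such a pair $(B,T)$ to an elementary abelian subgroup $A$ of $\M$ and a $2$-central involution $z\in A$.
This gives the two ranks.
If $A$ has rank $15$, then Conway's triality \cite{Co} allows us to choose $z$ so that $T$ contains the image of a sublattice $\sqrt2E_8$.
It follows that $A$ contains the group $2^{10}$ defined by the corresponding subVOA $V_{\sqrt2E_8}^+$, and the conjugacy becomes a classical fact on pure spinors.

In Section 4, we choose a holomorphic extension of $U$ whose weight one space is as small as possible.
The dimension formula for $\Z_2$-orbifolds shows that this space has dimension less than $48$.
This leaves five holomorphic VOAs, and only $V^\natural$ can occur when $U$ has at least $2^{30}$ irreducible modules.

\paragraph{Notations}
\begin{small}
\begin{center}
\begin{tabular}{ll}
$A^*$& The character group of an elementary abelian $2$-group $A$.\\
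$C_z$, $Q_z$& The centralizer in $\M$ of a $2B$-involution $z$, and $O_2(C_z)$.\\
$E_b$& The sublattice of $\Lambda$ negated by an involution $b$ of trace $8$.\\
$\varepsilon_X$& The change of sign of the coordinates in $X$.\\
$\mathcal G$& The extended binary Golay code, whose words are regarded as sets.\\
$\Lambda$, $\bar\Lambda$& The Leech lattice, and $\Lambda/2\Lambda$. A bar denotes images in $\bar\Lambda$.\\
$O(L)$& The isometry group of a lattice or a quadratic space $L$.\\
$\rk A$& $\log_2|A|$, for an elementary abelian $2$-group $A$.\\
$R(U)$& The set of isomorphism classes of irreducible modules for a VOA $U$.\\
$V$, $V^3$& $V_{\sqrt2E_8}^+$ and its tensor cube.\\
$\mathfrak V(\mathcal S)$& The direct sum of the modules in $\mathcal S\subset R(U)$.
\end{tabular}
\end{center}
\end{small}

\section{Preliminary}
This section collects the known results on which the proofs depend.

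\subsection{The Leech lattice}
We refer to \cite[Chapter 10]{CS} and \cite{ATLAS} for this subsection.
The space $\bar\Lambda$ carries the non-singular quadratic form $\bar x\mapsto(x,x)/2\bmod 2$, so its totally singular subspaces have dimension at most $12$.

Let $v_1,\dots,v_{24}$ be the orthogonal vectors of norm $2$ along the standard coordinate axes.
Then $v_i\pm v_j\in\Lambda$ for all $i,j$.
A vector of $\Lambda$ has the form $\frac14\sum x_iv_i$, where the $x_i$ are integers of the same parity, and $\{i\mid x_i\equiv2\bmod4\}\in\mathcal G$.
The monomial isometries of $\Lambda$ form a group $2^{12}{:}M_{24}$, whose diagonal elements are the $\varepsilon_X$ with $X\in\mathcal G$.
We write $f$ for the class of $2v_1$ in $\bar\Lambda$, which is also the class of every $2v_i$.
Let $P_0$ be the span of the classes of all $v_i\pm v_j$.
It is a $12$-dimensional totally singular subspace containing $f$.

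An involution $b\neq-1$ in $O(\Lambda)$ is conjugate to some $\varepsilon_X$, so its trace is $8$, $0$ or $-8$.
Set $\Lambda^\pm(b)=\{x\in\Lambda\mid bx=\pm x\}$.
If $\tr b=8$ then $E_b=\Lambda^-(b)$ is isometric to $\sqrt2E_8$.
If $\Delta$ and $\Delta'$ are complementary dodecads and $b=\varepsilon_{\Delta'}$, then
\begin{equation}
\Lambda^+(b)=\Bigl\{\sum_{i\in\Delta}a_iv_i\Bigm|(a_i)\in D_{12}^+\Bigr\}\cong\sqrt2D_{12}^+,\label{ED}
\end{equation}
and similarly for $\Lambda^-(b)$.
Since $O(D_{12}^+)$ is monomial, the centralizer of $\varepsilon_{\Delta'}$ is $2^{12}{:}M_{12}$.
The group $M_{12}$ has $2$-rank $3$ and is sharply $5$-transitive on $\Delta$.

\begin{lem}\label{LFix}
Let $b\in O(\Lambda)$ be an involution.
\begin{enumerate}[{\rm (1)}]
\item If $\tr b=8$, then $(b-1)\bar\Lambda=\bar E_b$ is a totally singular subspace isomorphic to $E_b/2E_b$, and the fixed space of $b$ on $\bar\Lambda$ is $\bar E_b^\perp$.
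\item If $\tr b=0$, then the image and the kernel of $b-1$ on $\bar\Lambda$ are both equal to the image of $\Lambda^+(b)$, which is isomorphic to $D_{12}^+/2D_{12}^+$.
\end{enumerate}
\end{lem}
\begin{proof}
The projection of $\Lambda$ to the span of a primitive sublattice $K$ is the dual lattice of $K$.
If $K$ is a unimodular lattice scaled by $\sqrt2$, then this dual is $K/2$.
Hence $(1-b)\Lambda=E_b$ in (1), and $(1+b)\Lambda=\Lambda^+(b)$ in (2).
The kernel of $b-1$ on $\bar\Lambda$ is the orthogonal complement of its image, and both assertions follow.
\end{proof}

\subsection{Three $2$-local subgroups of the Monster}
The Monster has two classes of involutions, $2A$ and $2B$, with traces $4372$ and $276$ on $V_2^\natural$.
The centralizer of a $2A$-involution is $2.\BM$, and its Sylow $2$-subgroups have order $2^{42}$ (\cite{ATLAS}).
Each $2B$-involution $z$ determines a decomposition $V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,+}$ into eigenspaces.
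Set $\mathfrak h=\C\otimes\Lambda$.

\begin{pro}\label{PC}{\rm (\cite{FLM,Co,ATLAS})}
\begin{enumerate}[{\rm (1)}]
\item $C_z$ contains a Sylow $2$-subgroup of $\M$, of order $2^{46}$.
The group $Q_z$ is extraspecial, and $C_z/Q_z=O(\Lambda)/\{\pm1\}$.
As a module for this quotient, $Q_z/\langle z\rangle=\bar\Lambda$, and the squaring map of $Q_z$ is the quadratic form.
\item The elements of $Q_z$ above vectors of norm $4$ and $8$ belong to $2A$ and $2B$, respectively.
\item $C_z$ acts on $V_\Lambda^+$ by lifts of isometries of $\Lambda$, with kernel $\langle z\rangle$.
An element of $Q_z$ above $\bar\alpha$ acts by $e^x\mapsto(-1)^{(\alpha,x)}e^x$.
\item $V_2^\natural$ is the direct sum of three $C_z$-submodules.
An element above $\pm g$ acts on the first as $g$ acts on $S^2\mathfrak h$.
The second is a sum of lines indexed by the pairs $\pm\alpha$ of vectors of norm $4$, which are permuted according to $g$.
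The third is $\mathfrak h\otimes\C^{4096}$, on which the element acts as $g\otimes g'$ for some $g'$.
\end{enumerate}
\end{pro}

The next proposition is the triality on which Conway's construction of $\M$ rests.

\begin{pro}\label{PTri}{\rm (\cite{Co})}
Let $z'$ and $zz'$ be the elements of $Q_z$ above $f$, and let $P\cong2^{13}$ be the preimage of $P_0$ in $Q_z$.
Then $P=Q_z\cap Q_{z'}=Q_z\cap Q_{zz'}$, and the image of $Q_{z'}\cap C_z$ in $C_z/Q_z$ is $\{\varepsilon_X\mid X\in\mathcal G\}/\{\pm1\}$.
\end{pro}

Let $E=E_b$ for an involution $b$ of trace $8$, and set $R=R(V_E^+)$.
Under the fusion rules, $R$ is a $10$-dimensional vector space over $\F_2$.
Twice the lowest weight defines a non-singular quadratic form on it, which is preserved by $\Aut(V_E^+)$ (\cite{ADL,Sh1}).
The modules $V_{\mu+E}^\pm$ of untwisted type form a hyperplane.
The isotypic decomposition of $V^\natural$ under $V_E^+\subset V_\Lambda^+$ is an $R$-grading, and $V_\Lambda^+$ is the sum of the components of untwisted type.
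In particular, $R^*$ acts on $V^\natural$ by automorphisms.

\begin{pro}\label{PArk}{\rm (\cite{Sh2}, cf.\ \cite{ATLAS,MS})}
The group $R^*\cong2^{10}$ embeds in $\M$, and its normalizer has the shape $2^{10+16}.\Omega_{10}^+(2)$.
The centralizer of $R^*$ is the non-abelian group $2^{10+16}$, and its quotient by $R^*$ is a half-spin module for $\Omega_{10}^+(2)$.
\end{pro}

\begin{lem}\label{LSpin}{\rm (cf.\ \cite[Chapter III]{Ch}, \cite{Shu})}
The non-zero vectors of a half-spin module for $\Omega_{10}^+(2)$ form two orbits, the $2295$ pure spinors and the $63240$ others.
The group is transitive on the $5$-dimensional subspaces all of whose non-zero vectors are pure.
\end{lem}

The pure spinors correspond to one family of maximal totally singular subspaces of the natural module.
The $5$-dimensional subspaces in the lemma correspond to the other family.

\subsection{VOAs of quadratic type}
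A VOA is called {\it strongly rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type.
Holomorphic VOAs are assumed to be strongly rational.
We say that a strongly rational VOA $U$ is {\it of quadratic type} if it satisfies the following conditions, which are those of \cite[Section 4.1]{Sh3}.
\begin{enumerate}[(i)]
\item The irreducible $U$-modules are self-dual simple currents with symmetric invariant forms.
\item Apart from $U$, they have lowest weights in $\frac12\Z_{>0}$.
\item Twice the lowest weight, taken modulo $2$, is a non-singular quadratic form of plus type on the $\F_2$-vector space $R(U)$.
\end{enumerate}

\begin{pro}\label{PSh}{\rm (\cite[Section 4]{Sh3})}
\begin{enumerate}[{\rm (1)}]
\item Let $U$ be of quadratic type, and let $\mathcal S$ be a maximal totally singular subspace of $R(U)$.
Then $\mathfrak V(\mathcal S)$ is a holomorphic VOA, on which $\mathcal S^*$ acts faithfully with fixed point subVOA $U$.
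\item $V^3$ is of quadratic type, $\dim R(V^3)=30$, and $\mathfrak V(\mathcal S)\cong V^\natural$ for a suitable $\mathcal S\subset R(V^3)$.
The normalizer of $\mathcal S^*\cong2^{15}$ in $\M$ has the shape $2^{15}.(2^{20}{:}({\rm SL}_5(2)\times\Sym_3))$.
All full subVOAs of $V^\natural$ isomorphic to $V^3$ are conjugate.
\end{enumerate}
\end{pro}

The remaining facts are used only in Section 4.

\begin{pro}\label{P24}
Let $W$ be a holomorphic VOA of central charge $24$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite{Mo,LS})} Let $g$ be an involution whose twisted module $W(g)$ has weights in $\frac12\Z_{>0}$, and let $W'$ be the $\Z_2$-orbifold of $W$ by $g$.
Then
$$\dim W_1+\dim W_1'=3\dim W_1^g+24\,(1-\dim W(g)_{1/2}).$$
\item {\rm (\cite{Sc,DM,EMS})} $\dim W_1$ is divisible by $12$.
If $\dim W_1<48$, then $W_1=0$, or $W\cong V_\Lambda$, or $W_1$ is a $36$-dimensional semisimple Lie algebra of type $C_4$, $A_2D_4$ or $A_1^{12}$.
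\item {\rm (\cite{DJJR})} If $W_1=0$, then $W\cong V^\natural$.
\item {\rm (\cite{Sh4,BLS})} If $W_1$ is semisimple, then every automorphism of $W$ acting trivially on $W_1$ has the form $\exp(h_0)$, with $h$ in a given Cartan subalgebra.
For type $A_1^{12}$ there are two such automorphisms, and $\Aut(W)$ permutes the twelve simple ideals as $M_{12}$.
\end{enumerate}
\end{pro}

\section{Totally singular subspaces of $\Lambda/2\Lambda$}
Throughout this section, $B$ is an elementary abelian $2$-subgroup of $O(\Lambda)$ containing $-1$, and $T$ is a totally singular subspace of $\bar\Lambda$.
We call $(B,T)$ {\it admissible} if $B$ acts trivially on $T$.
For a vector $\lambda\in\Lambda$ of norm $4$, we call $(B,T)$ {\it $\lambda$-admissible} if
$$b\lambda=\pm\lambda\quad\text{and}\quad(b-1)T\subset\{0,\bar\lambda\}\qquad\text{for all }b\in B.$$
The first notion will be applied to $\M$, and the second to $\BM$.

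\subsection{Groups containing an involution of trace $0$}

\begin{pro}\label{P0}
Assume that $B$ contains an involution of trace $0$, and that $(B,T)$ is admissible or $\lambda$-admissible.
Then $\rk B+\dim T\le15$.
If $(B,T)$ is admissible and equality holds, then $\dim T=6$.
In this case, after conjugation in $O(\Lambda)$, we have $\varepsilon_{\Delta'}\in B$ for a dodecad $\Delta'$, and $f\in T\subset P_0$.
\end{pro}
\begin{proof}
We may assume that $b=\varepsilon_{\Delta'}\in B$, with $\Delta$ and $\Delta'$ as in (\ref{ED}).
In the $\lambda$-admissible case we choose $b$ so that $b\lambda=\lambda$, which is possible because $-1\in B$.
Then $\lambda=\pm v_1\pm v_2$ after renumbering, where $1,2\in\Delta$.
Let $J$ be the binary code on $\Delta$ spanned by $\Delta$ in the admissible case, and by $\Delta$ and $\{1,2\}$ in the $\lambda$-admissible case.

\smallskip
{\it Step 1. The rank of $B$.}
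The kernel of $B$ on $\Lambda^+(b)$ is $\langle b\rangle$.
Indeed, any other element $c$ of the kernel would negate a subspace of dimension $8$, and then $bc$ would have trace $16$.
So $B/\langle b\rangle$ is a group of signed permutations of $\Delta$.
Let $\Sigma$ be the even binary code on $\Delta$ given by its diagonal elements, and let $Y\subset M_{12}$ be the induced permutation group.
Then $\Delta\in\Sigma$ and
\begin{equation}
\rk B=1+\dim\Sigma+\rk Y.\label{EB}
\end{equation}
Since $B$ is abelian, every word of $\Sigma$ is a union of $Y$-orbits.
The same holds for $J$, because $B$ preserves $\pm\lambda$.

\smallskip
{\it Step 2. The part of $T$ fixed by $b$.}
Let $F\cong D_{12}^+/2D_{12}^+$ be the fixed space of $b$.
Its singular vectors form the subspace $F_0=D_{12}/2D_{12}^+\subset P_0$.
Reduction of the coordinates modulo $2$ defines a surjection
$$\pi:F_0\to\{\text{even subsets of }\Delta\}/\langle\Delta\rangle$$
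with kernel $\langle f\rangle$.
For $X\in\Sigma$ and $x\in F_0$, we have $(\varepsilon_X-1)x=|X\cap\pi(x)|\,f$.
Since $f\ne\bar\lambda$, it follows that $\pi(T\cap F)\subset K/\langle\Delta\rangle$, where
$$K=\{X\in\Sigma^\perp\mid X+yX\in J\ \text{for all }y\in Y\}.$$
Let $\ell$ be the codimension of $K$ in $\Sigma^\perp$.
Then $\dim(T\cap F)\le12-\dim\Sigma-\ell$, and by (\ref{EB}),
\begin{equation}
\rk B+\dim(T\cap F)\le13+\rk Y-\ell.\label{E13}
\end{equation}

\smallskip
{\it Step 3. The right side of $(\ref{E13})$.}
It is at most $14$ if $\rk Y\le1$.

Suppose that $Y$ has an orbit $O$ of length $4$ or $8$.
The even subsets of $O$ lie in $\Sigma^\perp$.
No non-zero word of $J$ is contained in $O$, so among these subsets only $\emptyset$ and $O$ belong to $K$.
Hence $\ell\ge|O|-2\ge2$.
Since $\rk Y\le3$, the right side is again at most $14$.

In the remaining case, $\rk Y\ge2$ and all orbits have length at most $2$.
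An element $y\neq1$ of $Y$ has at most four fixed points, so the number of orbits is at most
\begin{equation}
\frac{12+4(|Y|-1)}{|Y|}=4+\frac8{|Y|}.\label{EO}
\end{equation}
Therefore $\rk Y=2$, there are six orbits of length $2$, and each $y\ne1$ has exactly four fixed points.
The right side of (\ref{E13}) is $15-\ell$.

Assume that $\ell=0$, and let $X\in\Sigma^\perp$.
The set $X+yX$ is the union of the orbits that are moved by $y$ and meet $X$ in one point.
It has at most eight points and lies in $J$, so it is $\emptyset$ or $\{1,2\}$.
Every orbit is moved by some $y$, so at most one orbit meets $X$ in one point.
As $|X|$ is even, $X$ is a union of orbits.
The six orbits span a self-dual code, and we conclude that this code is $\Sigma$.

We have shown that $\rk B+\dim(T\cap F)\le15$.
If equality holds, then $\Sigma$ is spanned by six disjoint pairs, $\rk B=9$ and $f\in T$.
In the admissible case $T\subset F_0$, and the proof is complete.

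\smallskip
{\it Step 4. The $\lambda$-admissible case.}
Here $T\cap F$ has codimension at most $1$ in $T$.
It remains to exclude the possibility that $\Sigma$ is spanned by six disjoint pairs and that $(b-1)\bar x=\bar\lambda$ for some $\bar x\in T$.

Take a pair $X\in\Sigma$ disjoint from $\{1,2\}$.
The two elements of $B$ that induce $\varepsilon_X$ on $\Lambda^+(b)$ are $\varepsilon_O$ and $\varepsilon_{O+\Delta'}$, where $O\in\mathcal G$ and $O\cap\Delta=X$.
The weights of $O$ and $O+\Delta'$ add up to $16$, so both are octads.
One of the two elements fixes $\bar x$, say $\varepsilon_O$.
By Lemma \ref{LFix} (1), $(x,v_i\pm v_j)$ is even for all $i,j\in O$.
Write $x=\frac14\sum x_iv_i$.
Then the $x_i$ are even, and they are constant modulo $4$ on $O$.
So the word $G=\{i\mid x_i\equiv2\bmod4\}$ of $\mathcal G$ either contains $O$ or is disjoint from it.

Applying $\pi$ to $(1+b)\bar x=\bar\lambda$ gives $G\cap\Delta\equiv\{1,2\}$ modulo $\Delta$.
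Replacing $G$ by its complement if necessary, we have $G\cap\Delta=\{1,2\}$, and hence $G\cap O=\emptyset$.
As before, $G$ is an octad.
Thus $G\cap\Delta'$ and $O\cap\Delta'$ are complementary halves of $\Delta'$, and $G+O+\Delta'$ is a word of $\mathcal G$ of weight $4$.
This is impossible.
\end{proof}

\subsection{Groups without involutions of trace $0$}
In this subsection, we assume that no element of $B$ has trace $0$.
Set $r=\rk B$, and let $\mathcal O$ be the set of elements of trace $8$ in $B$.
Then $|\mathcal O|=2^{r-1}-1$.

Fix an orthonormal basis of $\R^{24}$ consisting of common eigenvectors for $B$, and identify each element of $B$ with the set of basis vectors that it negates.
Two distinct members of $\mathcal O$ meet in $0$ or $4$ points, because their product has trace $\pm8$.
In the latter case we say that they {\it cross}.
A {\it cell} is a maximal set of basis vectors affording the same character of $B$.

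For $b\in\mathcal O$, let $2^{1+i(b)}$ be the order of the image of $B$ in $O(E_b)$.
This image contains $-1$, and its elements other than $\pm1$ have trace $0$ on $E_b$.
By the orthogonality of characters,
\begin{equation}
b\ \text{is a union of}\ 2^{i(b)}\ \text{cells of size}\ 2^{3-i(b)}.\label{ECell}
\end{equation}
In particular $i(b)\le3$, and $i(b)=i(c)$ whenever $b$ and $c$ cross.

\begin{lem}\label{LCross}
Let $b,c\in\mathcal O$.
\begin{enumerate}[{\rm (1)}]
\item If $b$ and $c$ cross, then $\bar E_b+\bar E_c$ contains a non-degenerate subspace of dimension $4$.
\item If $i(b)\ge2$ and $(B,T)$ is admissible, then $\dim T\le9$.
\end{enumerate}
\end{lem}
\begin{proof}
An involution $g\in O(E_8)$ of trace $0$ is a product of four commuting reflections, so the sublattice that it negates is $A_1^4$ or $D_4$.
The lattice $(1-g)E_8$ is twice the dual of this sublattice.
Hence the image of $g-1$ on the quadratic space $E_8/2E_8$ either has dimension $4$, or has dimension $2$ and is totally singular.

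By Lemma \ref{LFix} (1), the rank of the pairing between $\bar E_b$ and $\bar E_c$ equals the rank of $c-1$ on $\bar E_b$.
If $b$ and $c$ cross, this rank is at least $2$.
Since both spaces are totally singular, (1) follows.

For (2), identify $\bar E_b$ with $E_8/2E_8$.
Only $\pm1\in O(E_8)$ act trivially on this space, so $B$ induces on it a group of order $2^{i(b)}\ge4$.
Suppose that the fixed space of this group has dimension at least $6$.
Then the images of $g-1$, for all its elements $g\ne1$, are one and the same totally singular plane $H$ of $E_8/2E_8$.
Such a $g$ is determined by the alternating form $\langle x,(g-1)y\rangle$ on the $2$-dimensional quotient by $H^\perp$.
So there is only one such $g$, which is a contradiction.

Hence $\dim(T\cap\bar E_b)\le5$.
Since $T\subset\bar E_b^\perp$, the subspace $T+\bar E_b$ of $\bar\Lambda$ is totally singular, and $\dim T\le12-8+5=9$.
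\end{proof}

\begin{lem}\label{LCode}
If $r\ge5$, then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $r=5$, and $i(b)\ge2$ for some $b\in\mathcal O$.
\item $r=5$, there are six cells of size $4$, and the union of any two of them belongs to $\mathcal O$.
\item $r=6$, and there are $b_1,b_2\in\mathcal O$ with $i(b_1)=0$ and $i(b_2)=3$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that some basis vector lies in no member of $\mathcal O$.
Its stabilizer in $B$ is then $\mathcal O\cup\{1\}$, so any two members of $\mathcal O$ cross.
This stabilizer therefore acts faithfully on each $E_b$.
Hence $r-1\le1+i(b)\le4$, and (a) holds.

Now assume that every basis vector lies in a member of $\mathcal O$.
By (\ref{ECell}), the sizes $m_1,m_2,\dots$ of the cells are powers of $2$.
They satisfy
$$\sum_jm_j^2=\frac1{|B|}\sum_{b\in B}(\tr b)^2=64+2^{10-r}.$$
If all cells have the same size $m$, then $24m=64+2^{10-r}$, so $m=4$ and $r=5$.
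Since $|\mathcal O|=15$, we obtain (b).

Otherwise $i$ takes different values on two members of $\mathcal O$.
These are disjoint, and the complement of their union also lies in $\mathcal O$.
Call the three sets $b_1,b_2,b_3$, numbered so that $i(b_1)$ differs from both $i(b_2)$ and $i(b_3)$.
Any further member of $\mathcal O$ crosses exactly two of them, and these must be $b_2$ and $b_3$.
Hence $i(b_1)=0$, and the kernel of $B$ on $E_{b_2}$ is $\langle b_1,b_3\rangle$.
So $r=3+i(b_2)$, and (a) or (c) holds.
\end{proof}

\begin{pro}\label{P8}
Assume that no element of $B$ has trace $0$, and that $(B,T)$ is admissible or $\lambda$-admissible.
Then $r+\dim T\le15$.
If $(B,T)$ is admissible and equality holds, then $r\in\{3,6\}$, and $\bar E_b\subset T$ for some $b\in\mathcal O$.
\end{pro}
\begin{proof}
Let $(B,T)$ be admissible.
Then $T$ is orthogonal to $\bar E_b$ for all $b\in\mathcal O$.
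If no two members of $\mathcal O$ cross, then $r\le3$, $\dim T\le12$, and $i(b)=0$ for all $b$.
If two of them cross, then $\dim T\le10$ by Lemma \ref{LCross} (1), which gives $r+\dim T\le14$ for $r\le4$.

For $r\ge5$ we use Lemma \ref{LCode}.
In cases (a) and (c), $\dim T\le9$ by Lemma \ref{LCross} (2).
In case (b), take one crossing pair inside three of the cells, and another inside the other three.
They give two mutually orthogonal non-degenerate subspaces of dimension $4$, so $\dim T\le8$.

Thus $r+\dim T\le15$.
Equality requires that $r\in\{3,6\}$ and that $i(b)=0$ for some $b\in\mathcal O$.
For this $b$, the pair $(B,T+\bar E_b)$ is admissible too, and so $\bar E_b\subset T$.

Now let $(B,T)$ be $\lambda$-admissible.
The map $(b,x)\mapsto(b-1)x$ is a bilinear pairing $B\times T\to\{0,\bar\lambda\}$.
Let $s$ be its rank, and let $B_0\subset B$ and $T_0\subset T$ be its kernels.
Both $(B,T_0)$ and $(B_0,T)$ are admissible.

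We claim that $s\le1$.
If $c\in\mathcal O\setminus B_0$, then $\bar\lambda\in\bar E_c$.
Every class in $E_c/2E_c$ contains a vector of norm at most $8$, and the only vectors of norm at most $8$ in $\lambda+2\Lambda$ are $\pm\lambda$.
Hence $\lambda\in E_c$, that is, $c\lambda=-\lambda$.
Let $B^+$ be the stabilizer of $\lambda$ in $B$, and set $n=|B^+\cap B_0|$.
Then $|B^+|=2^sn$, and we have just seen that every element of $B^+\setminus B_0$ has trace $-8$.
Since $B^+$ fixes a non-zero vector,
$$0<\sum_{b\in B^+}\tr b\le24+8(n-1)-8(2^s-1)n=16-8(2^s-2)n.$$
This proves the claim.

If $r+\dim T\ge16$, it follows that $s=1$, and that equality holds for both $(B,T_0)$ and $(B_0,T)$.
Then $r$ and $r-1$ both belong to $\{3,6\}$, which is absurd.
\end{proof}

Propositions \ref{P0} and \ref{P8} together give the main result of this section.

\begin{thm}\label{TL}
If $(B,T)$ is admissible or $\lambda$-admissible, then $\rk B+\dim T\le15$.
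If $(B,T)$ is admissible and equality holds, then one of the following occurs.
\begin{enumerate}[{\rm (I)}]
\item $B$ contains an involution $b$ of trace $8$ with $\bar E_b\subset T$.
\item $\dim T=6$ and, up to conjugation, $B$ contains $\varepsilon_{\Delta'}$ for a dodecad $\Delta'$ and $f\in T\subset P_0$.
\end{enumerate}
\end{thm}

\section{Application to the Monster and the Baby Monster}
Let $z$ be a $2B$-involution, and let $A$ be a $2$-subgroup of $C_z$ containing $z$.
Let $T(A,z)\subset\bar\Lambda$ be the image of $A\cap Q_z$, and let $B(A,z)\subset O(\Lambda)$ be the preimage of $AQ_z/Q_z$.
Then
\begin{equation}
|A|=|B(A,z)|\cdot|T(A,z)|.\label{EA}
\end{equation}

\subsection{The Monster}

\begin{lem}\label{LAdm}
If $A$ is elementary abelian, then $(B(A,z),T(A,z))$ is admissible.
\end{lem}
\begin{proof}
By Proposition \ref{PC} (1), $T(A,z)$ is totally singular and is fixed pointwise by $B(A,z)$.
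Every $g\in B(A,z)$ satisfies $g^2=\pm1$, so it suffices to exclude $g^2=-1$.
In that case $\tr g=0$, and $g\alpha\neq\pm\alpha$ for all $\alpha\neq0$ in $\Lambda$.
By Proposition \ref{PC} (4), an element of $A$ above $\pm g$ would have trace $-12+0+0$ on $V_2^\natural$.
No involution of $\M$ has this trace.
\end{proof}

\begin{pro}\label{PRank}
The $2$-rank of $\M$ is $15$, and every elementary abelian subgroup of order $2^{15}$ contains a $2B$-involution.
\end{pro}
\begin{proof}
By Proposition \ref{PC} (1), a maximal elementary abelian $2$-subgroup $A$ centralizes a $2B$-involution $z$, and hence contains it.
So $\rk A\le15$ by (\ref{EA}), Lemma \ref{LAdm} and Theorem \ref{TL}.
The bound is attained by Proposition \ref{PSh} (2).
\end{proof}

In the next two lemmas, $A$ is an elementary abelian subgroup of $\M$ of order $2^{15}$.
For each $2B$-involution $z\in A$, the pair $(B(A,z),T(A,z))$ falls under case (I) or case (II) of Theorem \ref{TL}.

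\begin{lem}\label{LI}
Case {\rm (I)} occurs for some $2B$-involution in $A$.
\end{lem}
\begin{proof}
Suppose that case (II) occurs for $z$, and use the notation of Proposition \ref{PTri}.
Then $A\cap Q_z$ has order $2^7$, contains $z'$, and is contained in $P$.
Choose $g\in A$ above $\pm b$, where $b=\varepsilon_{\Delta'}$.

The elements of $Q_{z'}\cap C_z$ above $\pm b$ form a non-trivial coset of $P$ in $Q_{z'}$.
The image of $P$ in $Q_{z'}/\langle z'\rangle$ is a maximal totally singular subspace, and every coset of such a subspace contains a singular vector.
Hence there is an involution $g_0\in Q_{z'}\cap C_z$ above $\pm b$.

Write $g=xg_0$ with $x\in Q_z$.
From $g^2=g_0^2=1$ we get $(b-1)\bar x=0$.
By Lemma \ref{LFix} (2), $\bar x=(b-1)\bar w$ for some $w\in Q_z$, and thus $g\in wg_0w^{-1}\langle z\rangle$.
Set $z''=wz'w^{-1}$, which is $z'$ or $zz'$.
Then $z''$ is a $2B$-involution in $A$, and $Q_{z''}$ contains both $P$ and $g$.
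Therefore $|A\cap Q_{z''}|\ge2^8$, that is, $\dim T(A,z'')\ge7$.
So case (I) occurs for $z''$.
\end{proof}

Fix $z$ as in Lemma \ref{LI}, with $b\in B(A,z)$ of trace $8$ and $\bar E_b\subset T(A,z)$.
Set $E=E_b$ and $R=R(V_E^+)$, and regard $R^*$ as a subgroup of $\M$.

\begin{lem}\label{LArk}
$A$ contains $R^*$.
\end{lem}
\begin{proof}
Let $\hat E\subset A$ be the preimage of $\bar E$ in $Q_z$.
It has order $2^9$.
By Proposition \ref{PC} (3), an element of $\hat E$ above $\alpha\in E$ acts on the isotypic component of type $V_{\mu+E}^\pm$ by the scalar $(-1)^{(\alpha,\mu)}$.
This is a character of the hyperplane of untwisted types, and it has two extensions to $R$.
Since the kernel of $C_z$ on $V_\Lambda^+$ is $\langle z\rangle$, these extensions are the two elements of $\hat E$ above $\bar\alpha$.
Thus $\hat E$ is the hyperplane of $R^*$ consisting of the characters trivial on $u=[V_E^-]$.
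If we identify $R^*$ with $R$ by the bilinear form, then $\hat E=u^\perp$.
Note that $u$ is singular, because $V_E^-$ has lowest weight $1$.

Since $B(A,z)$ preserves $E$, the group $A$ preserves $V_E^+$.
It therefore normalizes $R^*$ and acts on it through $O(R)$.
This action is trivial on $u^\perp$.
The only non-trivial symplectic transformation with this property is the transvection along $u$, which does not preserve the quadratic form because $u$ is singular.
Hence $A$ centralizes $R^*$.
The group $AR^*$ is then elementary abelian, and it equals $A$ by Proposition \ref{PRank}.
\end{proof}

\begin{thm}\label{TM}
Let $A$ be an elementary abelian $2$-subgroup of $\M$.
\begin{enumerate}[{\rm (1)}]
\item $|A|\le2^{15}$, and the subgroups attaining the bound form a single conjugacy class.
\item If $|A|=2^{15}$, then $(V^\natural)^A\cong(V_{\sqrt2E_8}^+)^{\otimes3}$, and $N_\M(A)$ has the shape $2^{15}.(2^{20}{:}({\rm SL}_5(2)\times\Sym_3))$.
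Every full subVOA of this isomorphism type arises in this way.
\end{enumerate}
\end{thm}
\begin{proof}
The bound is Proposition \ref{PRank}.
Let $|A|=2^{15}$.
All $2B$-involutions are conjugate in $\M$, and all involutions of trace $8$ are conjugate in $O(\Lambda)$.
By Lemmas \ref{LI} and \ref{LArk}, we may therefore assume that $A$ contains a group $R^*$ fixed in advance.
By Proposition \ref{PArk}, $A/R^*$ is a $5$-dimensional subspace of the half-spin module $N=C_\M(R^*)/R^*$.

Squaring in $C_\M(R^*)$ defines an $\Omega_{10}^+(2)$-equivariant quadratic map $\gamma:N\to R^*$.
It is non-zero, because $C_\M(R^*)$ is not abelian.
A non-zero function of degree at most $2$ on $\F_2^{16}$ is non-zero at $2^{14}$ or more points, and $2^{14}>2295$.
So by Lemma \ref{LSpin}, $\gamma$ has no zero on the orbit of length $63240$.
Since $\gamma$ vanishes on $A/R^*$, all non-zero vectors of this subspace are pure.
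By Lemma \ref{LSpin} again, $A$ is unique up to conjugation in $N_\M(R^*)$.
This proves (1).

In particular, $A$ is conjugate to the group $\mathcal S^*$ of Proposition \ref{PSh} (2), and (2) follows.
\end{proof}

\begin{note}
The conjugates of $R^*$ are the {\it arks} of Meierfrankenfeld and Shpectorov.
Arks, the involutions of $C_z$, and the comparison of the groups $Q_z$ for commuting $2B$-involutions are basic tools in their classification of the maximal $2$-local subgroups of $\M$ (\cite{MS}).
\end{note}

\subsection{The Baby Monster}
The preimage in $2.\BM$ of an elementary abelian subgroup of $\BM$ need not be elementary abelian.
This is the reason for considering $\lambda$-admissible pairs.

\begin{thm}\label{TB}
The $2$-rank of $\BM$ is $14$.
\end{thm}
\begin{proof}
Let $t\in Q_z$ lie above a vector $\lambda$ of norm $4$, so that $C_\M(t)/\langle t\rangle\cong\BM$.
The element $t$ has $196560=2^4\cdot12285$ conjugates under $C_z$.
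Hence $C_z\cap C_\M(t)$ contains a Sylow $2$-subgroup of $C_\M(t)$.
A maximal elementary abelian $2$-subgroup of $\BM$ is therefore conjugate to $A/\langle t\rangle$ for some $A$ with $\langle t,z\rangle\subset A\subset C_z\cap C_\M(t)$.

All squares and commutators in $A$ lie in $\langle t\rangle$.
Set $B=B(A,z)$ and $T=T(A,z)$.
An element $g\in B$ satisfies $g^2=\pm1$ and $g\lambda=\pm\lambda$, and so $g^2=1$.
The squares in $A\cap Q_z$ lie in $\langle t\rangle\cap\langle z\rangle=1$, so $T$ is totally singular.
The condition on commutators gives $(g-1)T\subset\{0,\bar\lambda\}$.
Thus $(B,T)$ is $\lambda$-admissible, and $|A|\le2^{15}$ by (\ref{EA}) and Theorem \ref{TL}.

Conversely, an elementary abelian subgroup of $\M$ of order $2^{15}$ contains a $2A$-involution, by Lemma \ref{LI} and Proposition \ref{PC} (2).
The quotient by this involution is an elementary abelian subgroup of $\BM$ of order $2^{14}$.
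\end{proof}

By Quillen's theorem \cite{Qu}, the minimal primes of the mod $2$ cohomology ring of a finite group correspond to the classes of maximal elementary abelian $2$-subgroups.
The dimension of the quotient by such a prime is the rank of the subgroup.
This yields the following.

\begin{cor}
The rings $H^*(\M,\F_2)$ and $H^*(\BM,\F_2)$ have Krull dimensions $15$ and $14$.
The spectrum of the first has exactly one irreducible component of dimension $15$.
\end{cor}

\section{Application to vertex operator algebras}
Let $U$ be a VOA of quadratic type of central charge $24$ with $U_1=0$, and write $\dim R(U)=2k$.
Among the maximal totally singular subspaces of $R(U)$, choose $\mathcal S$ so that $d=\dim\mathfrak V(\mathcal S)_1$ is minimal.
Set $W=\mathfrak V(\mathcal S)$ and $A=\mathcal S^*\subset\Aut(W)$.
Then $\rk A=k$ and $W^A=U$.
For $g\in A$, let $\tau(g)$ be the trace of $g$ on $W_1$.

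\begin{lem}\label{LMin}
Let $g\in A\setminus\{1\}$.
Then $W(g)$ has weights in $\frac12\Z_{>0}$, and
$$\tau(g)\ge\frac d3-16,\qquad d+3\tau(g)\equiv0\pmod{24}.$$
Moreover, $d<48$.
\end{lem}
\begin{proof}
Let $\mathcal S_g\subset\mathcal S$ be the kernel of $g$.
Then $\mathcal S_g^\perp/\mathcal S_g$ is a hyperbolic plane, and its four vectors give the four irreducible modules for $W^g=\mathfrak V(\mathcal S_g)$.
So $W(g)=\mathfrak V(\mathcal S_g^\perp\setminus\mathcal S)$, which has weights in $\frac12\Z_{>0}$.
The $\Z_2$-orbifold of $W$ by $g$ is $\mathfrak V(\mathcal S')$, where $\mathcal S'$ is the other maximal totally singular subspace containing $\mathcal S_g$.
By Proposition \ref{P24} (1),
$$\dim\mathfrak V(\mathcal S')_1=\frac{d+3\tau(g)}2+24-24\dim W(g)_{1/2}.$$
The left side is at least $d$ by the choice of $\mathcal S$, and it is divisible by $12$.
This gives the inequality and the congruence.

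Since $U_1=0$, we have $\sum_{g\in A}\tau(g)=0$.
If $d>0$, then $\tau(g)<0$ for some $g$, and hence $d<48$.
\end{proof}

\begin{pro}\label{PPos}
If $d>0$, then $k\le14$.
\end{pro}
\begin{proof}
By Lemma \ref{LMin}, $W$ is one of the VOAs in Proposition \ref{P24} (2).

Suppose that $W=V_\Lambda$.
Then $\Aut(W)$ is an extension of $O(\Lambda)$ by the normal subgroup $\Hom(\Lambda,\C^\times)$ (\cite{DN}).
Let $B_0$ be the image of $A$ in $O(\Lambda)$.
The kernel of $A\to B_0$ is a subspace $T$ of $\Hom(\Lambda,\{\pm1\})=\bar\Lambda$, and $B_0$ acts trivially on it.
The twisted module for $\bar\alpha\in T$ is $V_{\alpha/2+\Lambda}$, whose weights lie in $(\alpha,\alpha)/8+\frac12\Z$.
So $T$ is totally singular by Lemma \ref{LMin}.
The same lemma gives $\tau\ge-8$, so $-1\notin B_0$.
Theorem \ref{TL}, applied to $(B_0\times\langle-1\rangle,T)$, shows that $k+1\le15$.

Suppose that $W_1$ has type $C_4$ or $A_2D_4$.
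By \cite{BM}, the finite abelian group $A$ preserves a Cartan subalgebra, which has dimension at most $6$.
The image of $A$ on this subalgebra has rank at most $6$.
By Proposition \ref{P24} (4), the kernel lies in a torus of dimension at most $6$.
Hence $k\le12$.

Finally, suppose that $W_1$ has type $A_1^{12}$.
Let $Y\subset M_{12}$ be the group induced by $A$ on the simple ideals, and let $o$ be its number of orbits.
The kernel of $A\to Y$ induces on $W_1$ a subgroup $D$ of ${\rm SO}_3(\C)^{12}$, and
$$k\le1+\rk D+\rk Y$$
by Proposition \ref{P24} (4).
Each projection of $D$ lies in a four-group, so we may regard $D$ as a subspace of $(\F_2^2)^{12}$.
An element with $j$ non-zero components has trace $36-4j$.
By Lemma \ref{LMin}, $j$ is even and $j\le10$.

The parity of $j$ is a non-singular quadratic form on $(\F_2^2)^{12}$, so $\rk D\le12$.
This settles the case $\rk Y\le1$.
Since $A$ is abelian, the support of an element of $D$ is a union of $Y$-orbits.
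Hence projection to a set of orbit representatives embeds $D$ in $(\F_2^2)^o$.
The embedding is not surjective, because $j\ne12$, and so $\rk D\le2o-1$.
By (\ref{EO}), we have $o\le6$ if $\rk Y=2$, and $o\le5$ if $\rk Y=3$.
In both cases $k\le14$.
\end{proof}

\begin{thm}\label{TV}
Let $U$ be a VOA of quadratic type of central charge $24$ with $U_1=0$.
Then $\dim R(U)\le30$, and equality holds if and only if $U\cong(V_{\sqrt2E_8}^+)^{\otimes3}$.
\end{thm}
\begin{proof}
Assume that $k\ge15$.
Then $W_1=0$ by Proposition \ref{PPos}, and so $W\cong V^\natural$ by Proposition \ref{P24} (3).
By Theorem \ref{TM}, we have $k=15$ and $U=W^A\cong V^3$.
The converse is contained in Proposition \ref{PSh} (2).
\end{proof}

\begin{rem}
The uniqueness has no counterpart for lattices.
If $L$ is an even lattice of rank $24$ whose dual has integral norms, then $\det L\le2^{24}$.
Equality holds for $\sqrt2N$, where $N$ is any Niemeier lattice, and all of these embed in $\Lambda$ (\cite{DLMN}).
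\end{rem}

\begin{rem}
Let $U$ be of quadratic type with $U_1=0$ and central charge $c=8$ or $16$.
Tensoring with copies of $V$, we deduce from Theorem \ref{TV} that $\dim R(U)\le5c/4$.
Our arguments rely on the Leech lattice, and they do not decide whether this inequality holds for $c>24$.
\end{rem}

\end{document}
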